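\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
\large
{\bf Supersymmetric partners built on higher excited states:
complete loss of the oscillator spectrum for every angular momentum}
\end{center}

\vspace{0.3in}

\noindent
{\bf Abstract.} We study the supersymmetric (susy) partner potentials
generated by an eigenfunction with $n\ge1$ nodes, which Robnik and Liu (1997)
proposed as isospectral to the starting potential above its lowest $n+1$
levels. It is known that the singularities at the nodes can destroy this
degeneracy, and we ask which levels survive. For the 3-dim isotropic harmonic
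oscillator we give the complete answer: for every angular momentum $l$ and
every $n\ge1$, none of the $n+1$ branches of the partner has a single level in
common with the oscillator. Moreover, in the $n$ bounded branches all levels
are irrational multiples of $\hbar\omega$. The main step is the Laguerre
analogue of Stieltjes' common root conjecture: for every half-integer
$\alpha$, two polynomials $L_n^{(\alpha)}$ of different degrees have no common
zero. Existing irreducibility theorems give this for $\alpha=l+\half$ with
$l\le1000$. We show also that $L_n^{(\alpha)}$ and $L_m^{(-\alpha)}$ never
have a common zero, and that the irreducible factors of $L_n^{(\alpha)}$ over
the 2-adic numbers correspond to the binary digits of $n$. Finally we treat
the 1-dim oscillator, the Kepler problem and the box potential.

\section{Introduction}

Robnik (1997) proposed to generate the superpotential of susy quantum
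mechanics by an excited state with $n$ nodes. Robnik and Liu (1997),
henceforth RL, calculated the resulting susy-n partners of (i) the 3-dim
harmonic oscillator, (ii) the Kepler potential, (iii) the Morse potential,
(iv) the P\"oschl-Teller type I potential and (v) the box potential. Each
partner has $n+1$ branches separated by infinite walls, and according to RL
it carries all the original levels but the lowest $n+1$. This claim needs
correction. In the present paper we settle the question for their first
example. With energies measured from the generating level, our main result is
the following.

\medskip\noindent
{\bf (A)} {\em For the 3-dim isotropic oscillator of frequency $\omega$, any
$l\ge0$ and any $n\ge1$, no level of any branch of the susy-n partner is an
integer multiple of $\hbar\omega$. Hence the partner has no level in common
with the oscillator, in any angular momentum sector of the latter. In each of
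the $n$ bounded branches every level is an irrational multiple of
$\hbar\omega$.}

\medskip
That a singular superpotential can spoil the pairing of levels was noticed by
Jevicki and Rodrigues (1984). Panigrahi and Sukhatme (1993) studied
superpotentials generated by excited states. Part of the degeneracy can
survive by symmetry, whereas numerically none was found in a Morse example
(see the review by Cooper, Khare and Sukhatme 1995). M\'arquez, Negro and
Nieto (1998) showed that the true partner of a singular branch is the starting
potential with walls placed at the singularities (see also Marquette 2012).
These works do not decide which levels of the walled problem coincide with
the original ones. That is an arithmetic question, and a part of it is whether
two eigenfunctions can share a node.

For the Legendre polynomials the absence of common nonzero roots was
conjectured by Stieltjes in 1890 and proved by Deng (2026a). Related results
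on Legendre and Jacobi polynomials are due to Deng (2026b), Kadets and
Mangoubi (2026) and Nguyen-Dang (2026). The oscillator leads instead to the
Laguerre polynomials $L_n^{(\alpha)}$ with $\alpha=l+\half$, where the results
known to us come from irreducibility over $\Q$. Schur (1931) treated
$\alpha=\pm\half$. Filaseta and Lam (2002) proved irreducibility for fixed
$\alpha$ and sufficiently large $n$. Laishram, Nair and Shorey (2016) proved
it for all $n$ when $1\le l\le45$, with the exception $(l,n)=(10,3)$, and Das
and Nair (2026) extended the range to $l\le1000$, partly by computer. We shall
exclude common zeros for all $l$ at once. Here and below, half-integer means
half of an odd integer.

Two ideas are borrowed. From Deng (2026a) we take the strategy of showing
2-adically, with the help of a linearization formula, that a Wronskian is not
divisible by the cube of a common factor. His proof rests on the Newton
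polygon found by Wahab (1952), which has one edge for each binary one of the
degree. The Newton polygon of our polynomials has only one edge, and we work
instead with congruences in a suitable ring of polynomials. From Siegel's
(1929) proof that Bessel functions of different nonnegative integer orders
have no common positive zero we take the use of $E$-functions.

In section 2 we recall the formalism, and in section 3 we show that the
isospectrality formula of RL fails for every potential. Sections 4 and 5
contain the results on Laguerre polynomials. In section 6 we prove (A), in
sections 7 and 8 we treat further examples, and in section 9 we discuss what
remains open.

\section{Supersymmetric formalism on the nodal intervals}

The material of this section is known (M\'arquez {\em et al} 1998). Let
\beq
H^-=-\frac{\hbar^2}{2\mu}\frac{d^2}{dx^2}+V^-(x)
\eeq
act on a finite or infinite interval $(y_0,y_{n+1})$, inside which $V^-$ is
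smooth. We assume that $H^-$ is bounded below and take its Friedrichs
realization. The levels below the essential spectrum are
$E_0^-<E_1^-<\dots$, with eigenfunctions $\psi_m$. We fix $n\ge1$, shift the
energy so that $E_n^-=0$, and denote the nodes of $\phi=\psi_n$ by
$y_1<\dots<y_n$. In the notation of RL,
\beq
A=\frac{\hbar}{\sqrt{2\mu}}\Big(\frac{d}{dx}-\frac{\phi'}{\phi}\Big),\qquad
V^+=V^--\frac{\hbar^2}{\mu}\Big(\frac{\phi'}{\phi}\Big)'.
\eeq
The function $A\psi_m$ solves the Schr\"odinger equation for $V^+$ with the
energy $E_m^-$. However, it has a simple pole at $y_i$ unless $\psi_m(y_i)=0$.
In general, therefore, it is not square integrable, and the integration by
parts by which RL normalize it is not allowed.

To find the actual spectrum, consider one interval $I_i=(y_i,y_{i+1})$, and
let $A$ be the closure of the above operator on smooth functions with compact
support in $I_i$. Then $A^\dagger A$ is the starting Hamiltonian on $I_i$,
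with the Dirichlet condition at the nodes and the original condition at $y_0$
or $y_{n+1}$. The $i$-th branch of the partner is $H_i^+=AA^\dagger$. Near a
node we have $V^+\simeq(\hbar^2/2\mu)\,2/(x-y_i)^2$, which is the limit point
case. For the oscillator, Kepler and box potentials the outer ends are also
in the limit point case for $V^+$, so that $H_i^+$ is the only self-adjoint
realization.

The operators $A^\dagger A$ and $AA^\dagger$ have the same nonzero
eigenvalues (Deift 1978). The kernel of $A$ is spanned by the restriction of
$\phi$. The kernel of $A^\dagger$ is trivial, because $1/\phi$ is not square
integrable at a node. Thus {\em the levels $0<E_0^+<E_1^+<\dots$ of a branch
are exactly the Dirichlet levels of $V^-$ on $I_i$, with the lowest one, equal
to zero, removed.}

\section{Is there isospectrality for $n>0$?}

The formula of RL is $E_p^+=E_{n+1+p}^-$. We show that {\em for every
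potential as above, every $n\ge1$ and every branch,}
\beq
E_p^+>E_{n+1+p}^-,\qquad p=0,1,2,\dots,
\label{eq:strict}
\eeq
{\em whenever both levels exist.}

Take the restrictions of $\phi$ to the $n$ intervals other than $I_i$,
together with the lowest $p+2$ Dirichlet eigenfunctions on $I_i$, all extended
by zero. These $n+p+2$ functions lie in the form domain of $H^-$. They are
orthogonal both in norm and in energy, and the largest of their energies is
$E_p^+$, attained only by the last one. Some nonzero combination $\psi$ of
them is orthogonal to $\psi_0,\dots,\psi_{n+p}$. Its mean energy is then at
least $E_{n+1+p}^-$ and at most $E_p^+$. If these bounds were equal, $\psi$
would be proportional both to $\psi_{n+1+p}$ and to the last Dirichlet
function. This is impossible, since $\psi_{n+1+p}$ cannot vanish on an
interval.

The inequality (\ref{eq:strict}) still allows $E_p^+$ to equal a higher level
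of $H^-$. In the box this happens for every $p$ (section 8). To exclude it for
the oscillator we need the next two sections.

\section{The 2-adic factorization of the Laguerre polynomials}

In this section and the next, $\alpha$ is a half-integer of either sign, and
$L_s=L_s^{(\alpha)}(z)$. We denote by $\Q_2$ the field of 2-adic numbers and
by $v_2$ the valuation with $v_2(2)=1$, extended to the algebraic closure. We
say that $2^j$ {\em occurs} in $n$ if it is a term of the binary expansion of
$n$. We shall prove:

\medskip\noindent
{\bf (B)} {\em Over $\Q_2$ the polynomial $L_n^{(\alpha)}$ has one
irreducible factor of degree $2^j$ for each $2^j$ occurring in $n$, and no
other irreducible factors.}

\medskip
We put $\tau=\sqrt2$, $\OO=\mathbb{Z}_2[\tau]$ and $\ord=2v_2$, so that
$\ord\tau=1$. Fix $j\ge0$ and $N=2^j$, and define
\beq
\kappa(s)=\sum_{i=1}^j\Big\lfloor\frac{s}{2^i}\Big\rfloor,\qquad
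\delta(s)=\kappa(s)-\kappa(s-1)=\min(v_2(s),j),
\eeq
the latter for $s\ge1$. We rescale the Laguerre polynomials and form their
span over $\OO$,
\beq
P_s=(-\tau)^s\,s!\,\tau^{-\kappa(s)}L_s,\qquad R=\bigoplus_{s\ge0}\OO P_s .
\label{eq:P}
\eeq
The leading coefficient of $P_s$ is $\tau^{s-\kappa(s)}$. We write $R_{<d}$
for the elements of $R$ of degree less than $d$. Congruences of polynomials
modulo $2$ or $\tau$ mean modulo $2R$ or $\tau R$.

First we show that $R$ is a ring. The generating function
$G(t)=\sum L_st^s=(1-t)^{-\alpha-1}e^{-zt/(1-t)}$ satisfies
\beq
G(t_1)G(t_2)=(1-t_1t_2)^{-\alpha-1}\,
G\Big(\frac{t_1+t_2-2t_1t_2}{1-t_1t_2}\Big).
\eeq
The coefficient of $t_1^nt_2^m$ gives the classical linearization formula
\beq
L_nL_m=\sum_{k=0}^{\min(n,m)}\sum_{c=0}^k
\frac{s!\,(-2)^c\,(\alpha+1+s)_{k-c}}{(n-k)!\,(m-k)!\,c!\,(k-c)!}\,L_s,
\eeq
where $s=n+m-2k+c$ and $(a)_k$ is the rising factorial. In terms of
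(\ref{eq:P}) it reads
\beq
P_nP_m=\sum_{k,c}k!\binom nk\binom mk\binom kc
\big[2^{k-c}(\alpha+1+s)_{k-c}\big]\,
\tau^{3c+\kappa(s)-\kappa(n)-\kappa(m)}P_s .
\label{eq:product}
\eeq
The square bracket is an odd integer, because $\alpha$ is a half-integer.
Hence the coefficient with $c=0$ is an odd integer times a power
$\tau^{w_k}$. Let us introduce the binary carries
\beq
\epsilon_i(a,b)=\Big\lfloor\frac{a+b}{2^i}\Big\rfloor
-\Big\lfloor\frac a{2^i}\Big\rfloor-\Big\lfloor\frac b{2^i}\Big\rfloor
\in\{0,1\}.
\eeq
Using $v_2(a!)=\sum_{i\ge1}\lfloor a/2^i\rfloor$ and collecting the terms
with the same $i$, we find
\begin{align}
w_k={}&\sum_{i=1}^j\big[\epsilon_i(n-k,k)+\epsilon_i(m-k,k)
+\epsilon_i(n-k,m-k)\big]\nonumber\\
&+2\sum_{i>j}\Big[\epsilon_i(n-k,k)+\epsilon_i(m-k,k)
+\Big\lfloor\frac k{2^i}\Big\rfloor\Big]\ \ge\ 0 .
\label{eq:w}
\end{align}
Since $\kappa$ is nondecreasing, the coefficients with $c\ge1$ have order at
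least $w_k+3$. So $R$ is a ring, and
\beq
P_nP_m\equiv\sum_k\tau^{w_k}P_{n+m-2k}\pmod 2,
\eeq
where only the terms with $w_k\le1$ matter.

Now let $X=P_N$ and $Y=P_{2N}$. For $0\le a,b<N$ put $\eta_a=1$ if $a\ge N/2$
and $\eta_a=0$ otherwise, and let $a\oplus b$ be the binary sum without
carries. We have the following multiplication rules:
\begin{align}
YP_s&\equiv P_{s+2N} &&\pmod 2,\label{eq:r1}\\
X^2&\equiv1+Y &&\pmod 2,\label{eq:r2}\\
XP_a&\equiv P_{N+a}+\tau\eta_aP_a &&\pmod 2,\label{eq:r3}\\
P_a^2&\equiv1+\tau\sum_{2^i\ {\rm occurs\ in}\ a}P_{2^{i+1}}
&&\pmod 2,\label{eq:r4}\\
P_aP_b&\equiv P_{a\oplus b} &&\pmod\tau.\label{eq:r5}
\end{align}
Each of them is read off from (\ref{eq:w}).
\begin{itemize}
\item In (\ref{eq:r1}) we have $w_0=0$, while for $0<k\le2N$ the term $i=j+1$
contributes at least 2.
\item In (\ref{eq:r2}) we have $w_0=w_N=0$, while for $0<k<N$ the carry
$\epsilon_j(N-k,k)=1$ appears twice.
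\item In (\ref{eq:r3}) we have $w_0=0$, and $w_k\ge j-v_2(k)$ for $0<k\le a$.
This leaves only $k=N/2$, which requires $\eta_a=1$ and has $w_k=1$.
\item In (\ref{eq:r4}) $w_k$ is the number of binary ones of $a-k$ plus twice
the number of carries in the addition $(a-k)+k$. So $w_k=0$ for $k=a$, and
$w_k=1$ exactly when $a-k$ is a power of two occurring in $a$.
\item In (\ref{eq:r5}) $w_k=0$ means that $a-k$, $b-k$ and $k$ have pairwise
disjoint binary ones, that is, $k$ consists of the ones common to $a$ and $b$.
\end{itemize}

We shall often use a second basis of $R$. Let $f\in X+R_{<N}$. Because
$\kappa(a+kN)=\kappa(a)+k\kappa(N)$, the element $P_af^k$ of $R$ has the same
leading term as $P_{a+kN}$. Therefore
\beq
\{P_af^k:\ 0\le a<N,\ k\ge0\}\quad\mbox{is an $\OO$-basis of }R.
\label{eq:basis}
\eeq

Next we construct the factor. Suppose that $N$ occurs in $n$, so that
$n=2Nq+N+a$ with $0\le a<N$. By (\ref{eq:r1}) and (\ref{eq:r3}),
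\beq
P_n\equiv(X+\tau\eta_a)P_{n-N},\qquad P_{n-N}\equiv Y^qP_a\pmod2 .
\label{eq:Pn}
\eeq
The equation $(X+\tau\eta_a+U)(P_{n-N}+V)=P_n$, for $U\in R_{<N}$ and
$V\in R_{<n-N}$, is a system of $n$ polynomial equations over $\OO$ in $n$
unknowns. It is solved modulo 2 by $U=V=0$. Modulo $\tau$ its Jacobian is the
map $(U,V)\mapsto Y^qP_aU+XV$. Suppose that this expression vanishes modulo
$\tau$. Multiplying by $P_a$ and using (\ref{eq:r2}) and (\ref{eq:r5}), we get
$U\in XR+\tau R$. The basis (\ref{eq:basis}) with $f=X$ then gives $U\equiv0$,
and hence $V\equiv0$. So the Jacobian is invertible.

By Hensel's lemma there is a unique solution with $U,V\equiv0$ modulo $\tau$,
and it vanishes modulo 2. Thus
\beq
P_n=fh_n,\qquad f\equiv X+\tau\eta_a,\qquad
h_n\equiv P_{n-N}\equiv Y^qP_a\pmod 2,
\label{eq:factor}
\eeq
with $f\in X+R_{<N}$ and $h_n\in R$. The conjugation $\tau\mapsto-\tau$
changes each $P_s$ at most by a sign, and by uniqueness the same holds for
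$f$. So $f$ is a constant multiple of a polynomial over $\Q_2$, of degree $N$.

Finally we prove that this polynomial is irreducible. Let $z_0$ be a root of
$f$. Since $R/fR$ is a finite $\OO$-module, {\em every element of $R$ takes an
integral value at $z_0$.} We may assume $j\ge1$. Put $\beta_i=P_{2^i}(z_0)$
for $0\le i\le j$, and $d_i=\beta_i-\beta_{i+1}$ for $i<j$. By
(\ref{eq:factor}) and (\ref{eq:r4}),
\beq
\beta_j\equiv0\pmod\tau,\qquad
\beta_i^2\equiv1+\tau\beta_{i+1}\pmod2\quad(i<j).
\eeq
Hence $\ord d_{j-1}=0$, and for $i\le j-2$
\beq
d_i^2\equiv\beta_i^2-\beta_{i+1}^2\equiv\tau d_{i+1}\pmod2 .
\eeq
As long as $\ord d_{i+1}<1$, this gives $\ord d_i=\half(1+\ord d_{i+1})<1$. By
induction $\ord d_0=1-2^{1-j}$, that is
\beq
v_2(\tau d_0)=1-2^{-j}.
\eeq
But $\tau P_1$ and $\tau P_2$ have rational coefficients, so that
$\tau d_0\in\Q_2(z_0)$. The ramification index of this field is therefore at
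least $2^j$, and the factor is irreducible over $\Q_2$. The factors obtained
for the different $2^j$ occurring in $n$ have different degrees, which add up
to $n$. This proves (B).

For later use we note that, for all $j\ge0$,
\beq
\ord h_n(z_0)=\ord P_{n-N}(z_0)=0,\qquad \ord z_0=-2 .
\label{eq:units}
\eeq
The first statement follows from $Y(z_0)\equiv P_a(z_0)^2\equiv1$ modulo
$\tau$. The second follows from the integrality of
$P_1(z_0)=\tau(z_0-\alpha-1)$, since $\ord\alpha=-2$.

\section{Can two radial eigenfunctions share a node?}

For the 3-dim oscillator with given $l$ the answer is no. We need also a
companion statement for the solutions which are irregular at the origin.

\medskip\noindent
{\bf (C)} {\em Let $\alpha$ be any half-integer. For $m\ne n$ the polynomials
$L_n^{(\alpha)}$ and $L_m^{(\alpha)}$ have no common zero. For all $m$ and $n$
the polynomials $L_n^{(\alpha)}$ and $L_m^{(-\alpha)}$ have no common zero.}

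\medskip
We begin with a formula for the Wronskian. For any $j$ and $m\ne n$ define
\beq
\Omega_{nm}=\frac{\tau^{j+1}}{m-n}\,z\,(P_nP_m'-P_n'P_m),\qquad
D=\frac d{dz}+\frac\alpha z-1 .
\eeq
The Laguerre equation reads $D(zP_s')=-sP_s$, and it implies
\beq
D\Omega_{nm}=-\tau^{j+1}P_nP_m .
\label{eq:DOmega}
\eeq
Write $P_nP_m=\sum\gamma_sP_s$ with $\gamma_s\in\OO$. By (\ref{eq:product})
only $s\ge|m-n|\ge1$ appear. As $D$ is injective on polynomials,
$\Omega_{nm}=\tau^{j+1}\sum\gamma_szP_s'/s$. The standard relation
$zL_s'=sL_s-(s+\alpha)L_{s-1}$ becomes
\beq
\frac{\tau z}{s}P_s'=\tau P_s+(2s+2\alpha)\,\tau^{-\delta(s)}P_{s-1},
\label{eq:derivative}
\eeq
where $2s+2\alpha$ is odd. We conclude that
\beq
\Omega_{nm}\in R,\qquad
\Omega_{nm}\equiv\tau^{j+1}P_nP_m+S(P_nP_m)\pmod2,
\label{eq:Omega}
\eeq
where $S:R\to R$ is the $\OO$-linear map
\beq
SP_0=0,\qquad SP_s=\tau^{j-\delta(s)}P_{s-1}\quad(s\ge1).
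\eeq

Now suppose that $L_n$ and $L_m$ have a common zero. Having rational
coefficients, they then have a common irreducible factor over $\Q_2$. By (B)
its degree $N=2^j$ occurs in both $n$ and $m$, and we use this $j$ from now
on. We write
\beq
n=2Nq+N+a,\qquad m=2Nq'+N+b,\qquad K=q+q',
\label{eq:nm}
\eeq
with $0\le a,b<N$. The polynomial $f$ of (\ref{eq:factor}) is the same for $n$
and for $m$. Its roots are simple, and nonzero by (\ref{eq:units}). At each of
them $\Omega_{nm}$ vanishes and the right side of (\ref{eq:DOmega}) vanishes
twice, so $\Omega_{nm}$ vanishes three times. Expanding in the basis
(\ref{eq:basis}) we obtain
\beq
\Omega_{nm}=f^3Q,\qquad Q\in R .
\label{eq:cube}
\eeq
We show in two cases that this is impossible.

\medskip
{\em First let $a\ne b$.} By (\ref{eq:Pn}) and the multiplication rules,
\beq
P_nP_m\equiv P_{2NK+c}+P_{2N(K+1)+c}\pmod\tau,\qquad c=a\oplus b .
\eeq
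Since $0<c<N$, both indices have $\delta<j$. So (\ref{eq:Omega}) gives
$\Omega_{nm}\in\tau R$, and then $Q\in\tau R$ by (\ref{eq:basis}). We insert
(\ref{eq:cube}) into (\ref{eq:DOmega}), divide by $f^2$ and evaluate at a root
$z_0$ of $f$:
\beq
3f'(z_0)Q(z_0)=-\tau^{j+1}h_n(z_0)h_m(z_0).
\eeq
By (\ref{eq:units}) this yields $\ord f'(z_0)\le j$. On the other hand,
(\ref{eq:Omega}) applies also to the pair $n$, $n-N$, so that
\beq
\Omega_{n,n-N}(z_0)=\frac{\tau^{j+1}}{N}\,z_0\,f'(z_0)\,h_n(z_0)\,P_{n-N}(z_0)
\eeq
is integral. By (\ref{eq:units}) this means $(j+1)-2j-2+\ord f'(z_0)\ge0$.
Hence $\ord f'(z_0)\ge j+1$, a contradiction.

\medskip
{\em Now let $a=b$.} Then $K\ge1$, because $m\ne n$. Modulo 2 we have
$f^2\equiv X^2\equiv1+Y$, and therefore
\beq
P_nP_m\equiv(Y^K+Y^{K+1})
\Big(1+\tau\sum_{2^i\ {\rm occurs\ in}\ a}P_{2^{i+1}}\Big).
\eeq
For $k\ge1$ and $i<j$ the rules (\ref{eq:r1}) and (\ref{eq:r3}) give, still
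modulo 2,
\begin{align}
S(Y^k)&\equiv P_{2Nk-1}\equiv Y^{k-1}P_{N-1}(X+\tau\eta_{N-1}),\\
S(\tau Y^kP_{2^{i+1}})&\equiv\tau^{j-i}\,Y^kP_{2^{i+1}-1}.
\end{align}
The last expression vanishes unless $i=j-1$, and this term is present exactly
when $\eta_a=1$. Thus
\beq
S(P_nP_m)\equiv f^2\,Y^{K-1}P_{N-1}\,(X+\tau\eta_{N-1}+\tau\eta_aY)\pmod2 .
\eeq
We reduce further modulo the ideal $J=2R+f^3R$. Here $f^2Y\equiv f^2$ and
$f^2(X+\tau\eta_a)\equiv0$, so that
\beq
S(P_nP_m)\equiv\tau\eta_{N-1}P_{N-1}f^2\pmod J .
\eeq
If $j\ge1$, then $\eta_{N-1}=1$, and the term $\tau^{j+1}P_nP_m$ in
(\ref{eq:Omega}) lies in $2R$. If $j=0$, then $\eta_{N-1}=0$ and $P_{N-1}=1$,
and that term is congruent to $\tau f^2$. In both cases
\beq
\Omega_{nm}\equiv\tau P_{N-1}f^2\pmod J .
\eeq
The coefficient of the basis element $P_{N-1}f^2$ in $\Omega_{nm}$ is
therefore nonzero, which contradicts (\ref{eq:cube}). This proves the first
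half of (C).

\medskip
For the second half, suppose that $L_n^{(\alpha)}$ and $L_m^{(-\alpha)}$ have
a common zero. By (B), applied to $\alpha$ and to $-\alpha$, they have a
common irreducible factor whose degree $N=2^j$ occurs in both $n$ and $m$. It
is the factor $f$ of $P_n$, and we keep the notation (\ref{eq:nm}). Let
$\tilde P_m$ be defined by (\ref{eq:P}) with $L_m^{(-\alpha)}$ in place of
$L_m$. The generating function gives
\beq
L_m^{(-\alpha)}=\sum_{k=0}^m\frac{(-2\alpha)_k}{k!}\,L_{m-k}^{(\alpha)},
\eeq
with integer coefficients. Since $\kappa(m)-\kappa(m-k)\le v_2(m!/(m-k)!)$, it
follows that $\tilde P_m\in P_m+\tau R$. The polynomial
\beq
\tilde\Omega=2z(P_n\tilde P_m'-P_n'\tilde P_m)-2\alpha P_n\tilde P_m
\eeq
satisfies, by the two Laguerre equations,
\beq
\tilde\Omega'-\tilde\Omega=2(n-m+\alpha)P_n\tilde P_m .
\eeq
As before, it must be divisible by $f^3$. But (\ref{eq:derivative}) shows that
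$2z\,d/dz$ maps $R$ into $\tau R$. Hence $\tilde\Omega\in R$, and by
(\ref{eq:Pn}) and (\ref{eq:r5})
\beq
\tilde\Omega\equiv P_nP_m\equiv Y^KP_{a\oplus b}f^2\equiv P_{a\oplus b}f^2
\pmod{\tau R+f^3R}.
\eeq
In view of (\ref{eq:basis}) this is again a contradiction, and the proof of
(C) is complete.

\section{The 3-dim isotropic harmonic oscillator}

For $V(r)=\half\mu\omega^2r^2$ and angular momentum $l$ we write the reduced
radial wavefunction and the unshifted energy as
\beq
\chi(r)=r^{l+1}e^{-z/2}g(z),\qquad z=\frac{\mu\omega}{\hbar}r^2,\qquad
E=\Big(2\nu+l+\frac32\Big)\hbar\omega .
\eeq
With $\alpha=l+\half$ the radial equation becomes
\beq
zg''+(\alpha+1-z)g'+\nu g=0 .
\label{eq:kummer}
\eeq
In terms of the confluent hypergeometric series $F$, a basis of solutions is
\beq
g_1=F(-\nu,\alpha+1;z),\qquad g_2=z^{-\alpha}F(-\nu-\alpha,1-\alpha;z).
\eeq
The generating state has $\nu=n$ and $g=L_n^{(\alpha)}$, whose zeros
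$z_1<\dots<z_n$ are positive algebraic numbers. By section 2 the levels of the
partner are
\beq
E^+=2(\nu-n)\hbar\omega,\qquad\nu>n,
\label{eq:Eplus}
\eeq
where $\nu$ is determined in the inner, intermediate and outer branches,
respectively, by
\begin{align}
g_1(z_1)&=0,\label{eq:inner}\\
g_1(z_i)g_2(z_{i+1})-g_2(z_i)g_1(z_{i+1})&=0,\qquad1\le i<n,\label{eq:middle}\\
U(-\nu,\alpha+1,z_n)&=0 .\label{eq:outer}
\end{align}
Here $U$ is Tricomi's function. It satisfies $U(a,b,z)\sim z^{-a}$ as
$z\to\infty$, uniformly for $|\arg z|\le\pi$, and
$U'(a,b,z)=-aU(a+1,b+1,z)$ (Abramowitz and Stegun 1965, chapter 13).

Statement (C) alone does not dispose of (\ref{eq:middle}), even for integer
$\nu$, because the solution vanishing at two nodes need not be an
eigenfunction of the oscillator. We therefore prove:

\medskip\noindent
{\bf (D)} {\em Let $\alpha\ge-\half$ be a half-integer, let $\nu>0$ be
rational, and let $g\ne0$ solve (\ref{eq:kummer}). Suppose that either (i) $g$
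is a multiple of $g_1$ or of $g_2$ and has a positive algebraic zero, or (ii)
$g$ has two distinct positive algebraic zeros. Then, for some integer $m\ge0$,
either $\nu=m$ and $g\propto L_m^{(\alpha)}$, or $\nu=m-\alpha$ and
$g\propto z^{-\alpha}L_m^{(-\alpha)}$.}

\medskip
We use two facts about $E$-functions. First, they form a ring closed under
differentiation, which contains the polynomials with algebraic coefficients
and the functions $F(a,b;ct)$ for rational $a$, rational
$b\ne0,-1,-2,\dots$ and algebraic $c$ (Siegel 1929). The second fact is the
linear case of the theorem of Beukers (2006). Let the $E$-functions
$f_1,\dots,f_d$ solve a homogeneous first order linear system with
coefficients in $\overline{\Q}(t)$, and let $t_0\ne0$ be algebraic and not a
pole of these coefficients. If $\sum c_if_i(t_0)=0$ with algebraic $c_i$, then
there are polynomials $T_i$ with $T_i(t_0)=c_i$ such that
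$\sum T_i(t)f_i(t)=0$ identically.

Consider case (i), and let $\Phi$ be the series $F$ appearing in $g$. The pair
$\Phi,\Phi'$ solves a system whose only pole is the origin. By Beukers'
theorem $T_0\Phi+T_1\Phi'=0$ with $T_0\ne0$, so $\Phi'/\Phi$ is rational and
$\Phi$ has finitely many zeros. Being entire of order at most one, $\Phi$ is
$e^{cz}$ times a polynomial. Let $z^de^{cz}$ be the leading term of $g$ at
infinity, where $d\ge0$ for $g_1$ and $d\ge-\alpha$ for $g_2$. The two highest
orders of (\ref{eq:kummer}) give either $c=1$ and $d=-\nu-\alpha-1$, or $c=0$
and $d=\nu$. The first possibility violates the bounds on $d$. In the second
the series $\Phi$ terminates, which is the assertion.

In case (ii) let the zeros be $\zeta_1<\zeta_2$. For $i,k\in\{0,1\}$ the four
functions
\beq
f_{ik}(t)=t^{\alpha+1}\big[g_1^{(i)}(\zeta_1t)\,g_2^{(k)}(\zeta_2t)
-g_2^{(i)}(\zeta_1t)\,g_1^{(k)}(\zeta_2t)\big],
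\eeq
in which the superscripts denote derivatives, are $E$-functions. By
(\ref{eq:kummer}) they solve a linear system whose only pole is $t=0$, and by
hypothesis $f_{00}(1)=0$. So there are polynomials $T_{ik}$ with
$\sum T_{ik}f_{ik}=0$, such that $T_{00}(1)=1$ and the other three vanish at
$t=1$. For any two solutions $u,v$ of (\ref{eq:kummer}), regarded on the
Riemann surface of the logarithm, put
\beq
B[u,v](t)=\sum_{i,k}T_{ik}(t)\,u^{(i)}(\zeta_1t)\,v^{(k)}(\zeta_2t).
\eeq
Our relation says that $B[g_1,g_2]=B[g_2,g_1]$. By bilinearity,
$B[u,v]=B[v,u]$ for all solutions. We now choose
\beq
u(z)=U(-\nu,\alpha+1,z),\qquad v(z)=e^zU(\nu+\alpha+1,\alpha+1,e^{-i\pi}z).
\eeq
In the sector $0\le\arg z\le\pi$ the functions $u$, $u'$, $e^{-z}v$ and
$e^{-z}v'$ grow at most like a power. Hence, for a large integer $M$,
\beq
\Psi(t)=t^{-M}e^{-\zeta_2t}B[u,v](t)=t^{-M}e^{-\zeta_2t}B[v,u](t)
\eeq
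is analytic and bounded in the half-plane ${\rm Im}\,t\ge1$, by the first
expression. By the second expression it is
$O(e^{-(\zeta_2-\zeta_1){\rm Re}\,t})$ there, so that
\beq
\int_{-\infty}^{\infty}\frac{\log|\Psi(s+i)|}{1+s^2}\,ds=-\infty .
\eeq
For a bounded analytic function in a half-plane this integral is finite unless
the function vanishes identically (Koosis 1988, chapter III). Therefore
$B[u,v]=0$ on the whole Riemann surface.

Let a star denote the continuation $z\mapsto e^{2\pi i}z$. Evaluating
$B[u,v]$ at $t=1$ and at $t=e^{2\pi i}$ we get
\beq
u(\zeta_1)\,v(\zeta_2)=0,\qquad u^*(\zeta_1)\,v^*(\zeta_2)=0 .
\eeq
Two nonzero solutions with a common zero are proportional. So $g$ is
proportional to $u$ or $v$, and also to $u^*$ or $v^*$. We cannot have
$u\propto v^*$, since on the positive axis $v^*$ grows exponentially and $u$
does not. Because $g_1^*=g_1$ and $g_2^*=-g_2$, the star is an involution, so
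$v\propto u^*$ is excluded as well. It follows that $g^*\propto g$. Hence $g$
is a multiple of $g_1$ or of $g_2$, and case (i) applies. This proves (D).

\medskip
We can now prove the main result (A). Suppose that a bounded branch has a
level which is a rational multiple of $\hbar\omega$. By (\ref{eq:Eplus}),
$\nu$ is rational and larger than $n$. The corresponding Dirichlet
eigenfunction satisfies hypothesis (i) of (D) in the inner branch, and
hypothesis (ii) in an intermediate branch. It is therefore a multiple of
$L_m^{(\alpha)}$ with $m>n$, or of $z^{-\alpha}L_m^{(-\alpha)}$. But it
vanishes at a zero of $L_n^{(\alpha)}$, contrary to (C).

Suppose finally that the outer branch has a level which is an integer multiple
of $\hbar\omega$, so that $2\nu$ is an integer. If $\nu=m$ is an integer, then
$m>n$ and $U(-\nu,\alpha+1,z)\propto L_m^{(\alpha)}(z)$. Otherwise
$m=\nu+\alpha$ is a positive integer, and
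\beq
U(-\nu,\alpha+1,z)=z^{-\alpha}U(-m,1-\alpha,z)\propto
z^{-\alpha}L_m^{(-\alpha)}(z).
\eeq
In both cases (\ref{eq:outer}) contradicts (C). This completes the proof
of (A).

\section{The 1-dim harmonic oscillator}

This is the example of Robnik (1997). {\em For every $n\ge2$ no level of the
partner is an integer multiple of $\hbar\omega$, and all levels of its bounded
branches are irrational multiples of $\hbar\omega$.}

For $n=2k+1$ the origin is a node, and each half-line carries the problem of
section 6 with $l=0$ and radial quantum number $k\ge1$. For $n=2k$ we put
$z=\mu\omega x^2/\hbar$, $\psi=e^{-z/2}g(z)$ and $E=(2\nu+\half)\hbar\omega$.
This gives (\ref{eq:kummer}) with $\alpha=-\half$, and the generating state is
$L_k^{(-1/2)}$. The branches not containing the origin are treated exactly as
before. In the central branch a Dirichlet eigenfunction is even or odd, so $g$
is a multiple of $g_1$ or of $g_2$, and case (i) of (D) together with (C)
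applies.

The value $n=1$ is a true exception. There the only node is the origin, and
the higher odd levels survive by symmetry.

\section{The Kepler problem and the box potential}

For the Kepler potential $-e^2/r$, {\em with any $l\ge0$ and $n\ge1$, the
partner shares only finitely many levels with $H^-$.} A bounded branch has a
discrete spectrum, and so it has only finitely many levels below the
ionization threshold. If $E_m^-$ is a level of the outer branch, then the
Dirichlet eigenfunction is the solution decaying at infinity, which is the
eigenfunction $\chi_m$ itself. So $\chi_n$ and $\chi_m$ have a common node
$r$. With $a=\hbar^2/\mu e^2$, the numbers
\beq
\zeta=\frac{2r}{(n+l+1)a},\qquad\zeta'=\frac{2r}{(m+l+1)a}
\eeq
are then zeros of $n!L_n^{(2l+1)}$ and $m!L_m^{(2l+1)}$. Up to sign these
polynomials are monic with integer coefficients, and the first has the
constant term $(2l+2)_n$. Hence $\zeta'$ and $(2l+2)_n/\zeta$ are algebraic
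integers. Their product is rational, and we obtain the necessary condition
\beq
(m+l+1)\quad\mbox{divides}\quad(n+l+1)\,(2l+2)_n ,
\eeq
which leaves finitely many $m$.

The box of width $L$ shows the opposite behaviour. A state with $n$ nodes
divides it into boxes of width $L/(n+1)$, and by section 2 every branch has
the levels
\beq
E_p^+=\frac{\hbar^2\pi^2}{2\mu L^2}(n+1)^2\big[(p+2)^2-1\big]
=E^-_{(p+2)(n+1)-1}.
\eeq
Here the states are numbered by their nodes. Thus every level of the partner
is a level of the box, but only one in every $n+1$ levels of the box is
retained.

\section{Discussion and conclusions}

We have determined how much of the oscillator spectrum is inherited by the
susy-n partners of Robnik (1997) and RL. Apart from the symmetric case $n=1$
in one dimension, no level is inherited, and the levels of the bounded
branches are incommensurate with $\hbar\omega$. They are the roots of the
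equations (\ref{eq:inner})--(\ref{eq:outer}). The results (B) and (C) are of
independent interest. For example, (B) shows that for every half-integer
$\alpha$ the number of irreducible factors of $L_n^{(\alpha)}$ over $\Q$ is at
most the number of binary ones of $n$. In particular $L_n^{(\alpha)}$ is
irreducible whenever $n$ is a power of two.

In $d$ dimensions one has $\alpha=l+d/2-1$, so (A) holds, with the same proof,
in every odd dimension $d\ge3$. In two dimensions it fails. It is known, and
easily checked, that
\begin{align}
2!\,L_2^{(23)}(z)&=(z-20)(z-30),\nonumber\\
4!\,L_4^{(23)}(z)&=(z-30)(z^3-78z^2+1872z-14040)
\end{align}
(on common zeros for general $\alpha$ see Driver and Muldoon 2015). So for the
2-dim oscillator with $l=23$ and $n=2$ the outer branch does retain the level
$E_4^-$. An arithmetic hypothesis on $\alpha$ is thus indispensable.

Some questions remain open. For the outer branch of the oscillator we have
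excluded the integer multiples of $\hbar\omega$, but not all rational ones.
The function $U$ combines $g_1$ and $g_2$ with quotients of gamma functions as
coefficients, and Beukers' theorem does not cover such relations. For the
Kepler problem we do not know whether the finite set of common levels is
always empty. For the Morse and P\"oschl-Teller potentials we have proved only
the inequality (\ref{eq:strict}).

\section*{References}
\parindent=0pt
\parskip=6pt

Abramowitz M and Stegun I 1965 {\it Handbook of Mathematical Functions}
(New York: Dover)

Beukers F 2006 {\it Ann. Math.} {\bf 163} 369

Cooper F, Khare A and Sukhatme U 1995 {\it Phys. Rep.} {\bf 251} 267

Das D T and Nair S G 2026 {\it Preprint} arXiv:2612.30811

Deift P A 1978 {\it Duke Math. J.} {\bf 45} 267

Deng Z 2026a {\it Preprint} arXiv:2609.22330

Deng Z 2026b {\it Preprint} arXiv:2609.22336

Driver K and Muldoon M E 2015 {\it J. Approx. Theory} {\bf 193} 89

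Filaseta M and Lam T-Y 2002 {\it Acta Arith.} {\bf 105} 177

Jevicki A and Rodrigues J P 1984 {\it Phys. Lett. B} {\bf 146} 55

Kadets B and Mangoubi D 2026 {\it Preprint} arXiv:2611.09312

Koosis P 1988 {\it The Logarithmic Integral I} (Cambridge: Cambridge
University Press)

Laishram S, Nair S G and Shorey T N 2016 {\it J. Number Theory} {\bf 160} 76

Marquette I 2012 {\it SIGMA} {\bf 8} 063

M\'arquez I F, Negro J and Nieto L M 1998 {\it J. Phys. A: Math. Gen.}
{\bf 31} 4115

Nguyen-Dang K-H 2026 {\it Preprint} arXiv:2611.35364

Panigrahi P K and Sukhatme U P 1993 {\it Phys. Lett. A} {\bf 178} 251

Robnik M 1997 {\it J. Phys. A: Math. Gen.} {\bf 30} 1287

Robnik M and Liu J 1997 {\it Preprint} CAMTP/97-1, arXiv:chao-dyn/9703006
(cited as RL)

Schur I 1931 {\it J. Reine Angew. Math.} {\bf 165} 52

Siegel C L 1929 {\it Abh. Preuss. Akad. Wiss., Phys.-Math. Kl.} no 1

Wahab J H 1952 {\it Duke Math. J.} {\bf 19} 165

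\end{document}
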